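# A Causality Ceiling on Electronic Recoils from Sterile Neutrino Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterile neutrino dark matter with an electromagnetic transition vertex was proposed as the origin of the XENON1T excess. Its recoil rate has so far been calculated in particular models of the target. We bound this rate for every causal and passive target, to all orders in the electromagnetic interactions of the material. Because the outgoing neutrino is massless, the momentum transfer runs along a light-like line, on which the photon propagator obeys a positive sum rule. For a transition dipole, the conversion rate is at most $\frac{16}{27}(2\kappa_T+\kappa_L)$ times the vacuum decay width, where $\kappa_T$ and $\kappa_L$ are two static response coefficients. This gives a ceiling of $16/9$ for non-magnetic media with positive static permittivity, and an explicit medium shows that the constants are optimal. We also obtain a two-sided bound on the line at half the dark matter mass. In liquid xenon, the best-fit points proposed for XENON1T give at most about $0.014$ events per tonne-year, whereas about 80 were needed.

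## 1 Introduction

In 2020 the XENON1T experiment observed 285 electronic recoils between 1 and 7 keV, against an expectation of $232\pm15$, in 0.65 tonne-years [1]. Shakeri, Hajkarim and Xue [2] attributed the excess to sterile neutrino dark matter (DM) of mass near 90 keV. In their model a right-handed charged current of strength $\mathcal G_R$ induces a photon vertex, and the DM converts on electrons, $Ne\to\nu e$. XENONnT did not confirm the excess [3], but the process remains a target of direct searches for fermionic DM absorption [4, 5].

The predictions for this process differ widely. Reference [2] uses free electrons with step functions for the binding energies. Collazo et al. [6] recently included xenon ionization form factors and obtained XENONnT limits on $\mathcal G_R$ of order 1 to 10. Chen et al. [7] had earlier computed the dipole process in hydrogen and germanium. They found a strong peak at half the DM mass, where the exchanged photon goes on shell, and the Majorana Demonstrator has searched for it [8]. Radiative neutrino decay has also been calculated in specific plasmas [9, 10]. These calculations leave open how large the rate can be in a target with absorption edges, collective modes or Bragg resonances.

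Material-independent bounds are known for elastic DM scattering [11, 12]. They use sum rules over frequency at fixed wave number. Such sum rules do not bound the conversion of a particle at rest, which probes a single frequency at each wave number.

In this article we use instead Leontovich's extension of the Kramers–Kronig relations [13], recently developed into positivity bounds on media by Creminelli et al. [14, 15]. Our observation is that the kinematics of absorption traces out a light-like line of exactly the kind on which these relations hold. The dispersion technique is theirs, and rate formulas in terms of photon spectral densities are standard [9]. To our knowledge, the resulting ceiling, its optimality and the two-sided bound on the line are new.

The paper is organized as follows. Section 2 fixes the couplings and Sec. 3 gives the rate in an arbitrary target. The bounds are derived in Sec. 4 and compared with experiments in Sec. 5. We conclude in Sec. 6. The appendices contain the amplitudes, the extension to moving DM and the extremal medium.

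## 2 Sterile Neutrino and Photon Couplings

Let $N$ have mass $m$ and let $\nu$ be left-handed and massless. In Heaviside–Lorentz units, the general gauge-invariant transition vertex [16] follows from

$$
\mathcal L=\frac{\mu}{2}\,\bar\nu\sigma^{\alpha\beta}P_RN\,F_{\alpha\beta}
+a\,\bar\nu\gamma^\alpha P_LN\,\partial^\beta F_{\beta\alpha}+\text{h.c.},
\tag{2.1}
$$

where $\mu$ and $a$ may depend on the momentum transfer $q^2$. Only the dipole contributes to the vacuum decay $N\to\nu\gamma$, with width

$$
\Gamma_0=\frac{|\mu(0)|^2m^3}{16\pi}.
\tag{2.2}
$$

For a Majorana $N$, the conjugate channel doubles $\Gamma_0$ and obeys the same bounds as those below.

The vertex printed in Ref. [2] is a combination $c_1p_N^\alpha+c_2p_\nu^\alpha$ with coefficients evaluated at $q^2=0$. Its divergence is proportional to $c_1(m^2+q^2)+c_2(m^2-q^2)$ and does not vanish identically, so we use Eq. (2.1) instead. A right-handed $W$ coupling generates a dipole of order $eG_Fm_\ell\mathcal G_R$, as in left-right models [16]. It arises at the weak scale, so at keV energies $\mu$ is constant and $a$ is negligible. We call this the *dipole case*.

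We express all rates through $\Gamma_0$, so the normalization of the loop drops out. With the widths quoted in Ref. [2], its three best-fit points have

$$
m=90.6\ \text{keV},\qquad \Gamma_0=(2.0\text{ to }2.3)\times10^{-19}\ \text{s}^{-1}.
\tag{2.3}
$$

## 3 Sterile Neutrino Conversion in Matter

### 3.1 Rate in an Arbitrary Target

Take $N$ unpolarized and at rest. If the neutrino leaves in the direction $\mathbf n$ and the target receives the energy $\omega=mx$, the momentum transfer is

$$
q(x)=\big(mx,\;-m(1-x)\,\mathbf n\big),\qquad q^2=m^2(2x-1),\qquad 0<x<1 .
\tag{3.1}
$$

The target is stationary and may be homogeneous, periodic or disordered. Its correlators are averaged over position, and its temperature is far below the detection threshold.

Let $D$ be the full retarded photon propagator for the circular polarization about $\mathbf n$ selected by the neutrino helicity. Let $\varepsilon_L^{-1}$ be the $\mathbf{nn}$ component of the inverse permittivity. We define

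$$
f_T(x)=m^2D\big(q(x)\big),\qquad f_L(x)=1-\varepsilon_L^{-1}\big(q(x)\big),
\tag{3.2}
$$

both averaged over $\mathbf n$. In an isotropic medium $D=1/(k^2-\varepsilon_T\omega^2)$, with $k=m-\omega$.

Summing over all final states of the target and the electromagnetic field gives (Appendix A)

$$
\frac{d\Gamma}{dx}=\frac{m^3}{4\pi^2}(1-x)^2\Big[2|\mu_T|^2\,\mathrm{Im}f_T+|\mu_L|^2\,\mathrm{Im}f_L\Big],
\tag{3.3}
$$

$$
\mu_T=\mu-\frac{a\,q^2}{m},\qquad \mu_L=\mu-ma .
$$

This is exact at lowest order in the couplings (2.1). It includes ionization, collective excitations and the emission of real photons. The number of events per unit volume and time is at most $(\rho_{\rm DM}/m)\,\Gamma$.

### 3.2 Known Limits

In vacuum $f_T=1/(1-2x-i0)$ and $f_L=0$, and Eq. (3.3) reduces to Eq. (2.2).

For a cold plasma with $x_p=\omega_p/m<1$ and $\mu=0$, the transverse and longitudinal rates are

$$
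\Gamma_T=\frac{|a|^2m^5}{16\pi}x_p^4(1-x_p^2)^2,\qquad
\Gamma_L=\frac{|a|^2m^5}{8\pi}x_p(1-x_p)^2 .
$$

With $a=G_FC_V\sin2\theta/(\sqrt2\,e)$, these are Eqs. (13) and (14) of Ref. [10].

For dilute free electrons and $m\ll m_e$, one has $\mathrm{Im}f_L=\pi(e^2n_e/k^2)\,\delta(\omega-k^2/2m_e)$. The dipole then gives a recoil line at $m^2/2m_e$ with

$$
\frac{\Gamma_L}{\Gamma_0}=\frac{4m_e\omega_p^2}{m^3}.
\tag{3.4}
$$

A DM velocity $v$ spreads this line over a width $2m^2v/m_e$. The $1/v^2$ height of the free-electron differential cross section is confined to this narrow band and cannot persist over several keV.

## 4 Bounding the Electronic Recoil Events

### 4.1 A Sum Rule on the Kinematic Line

We extend Eq. (3.2) to all real $x$ and to complex values $z$, keeping the axis and the polarization vector fixed. We assume three properties of $f=f_T$ and $f=f_L$.

**(i) Passivity.** For real $x$, $x\,\mathrm{Im}f(x)\ge0$. This holds in any ground state or thermal state, because the populations decrease with energy.

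**(ii) Causality.** The function $f(z)$ is analytic for $\mathrm{Im}\,z>0$. Up to constants, $f_T$ and $f_L$ are Fourier transforms of retarded commutators of field strengths (Appendix A), which vanish outside $t\ge|\mathbf r|$. On the line (3.1) the Fourier factor is

$$
e^{\,i(\omega t-\mathbf q\cdot\mathbf r)}=e^{\,imz(t-\mathbf n\cdot\mathbf r)}\,e^{\,im\,\mathbf n\cdot\mathbf r}.
$$

Since $t-\mathbf n\cdot\mathbf r\ge0$ on the support, this factor is bounded for $\mathrm{Im}\,z>0$. This is Leontovich's argument [13, 14] in the light-like case, and we assume that the transforms exist on this line.

**(iii) Transparency.** We have $f(z)\to0$ as $|z|\to\infty$ in the upper half-plane, and $f$ is continuous at $z=0$. The vacuum functions have this property, so it requires only that matter stop responding at very high frequency.

By (i), the measures

$$
dP_{T,L}(x)=\frac{\mathrm{Im}f_{T,L}(x)}{\pi x}\,dx
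\tag{4.1}
$$

are non-negative on the whole real line. Undamped modes enter as delta functions.

For $y>0$, integrate $zf(z)/(z^2+y^2)$ along the real axis and close the contour above. The arc vanishes by (iii), and by (ii) the only singularity is at $z=iy$. The integral therefore equals $i\pi f(iy)$. Its imaginary part is the sum rule

$$
\int_{-\infty}^{\infty}\frac{x^2}{x^2+y^2}\,dP(x)=\mathrm{Re}f(iy)\equiv\kappa(y).
\tag{4.2}
$$

Letting $y\to0$, monotone convergence gives $\int dP=\kappa(0)$. Here $\kappa_T(0)$ is the static permeability at wave number $m$, and $\kappa_L(0)=1-\varepsilon_L^{-1}(0,m)$.

### 4.2 The Ceiling

In terms of these measures, Eq. (3.3) reads

$$
d\Gamma=\frac{m^3}{2\pi}\,x(1-x)^2\Big[|\mu_T|^2\,dP_T+\tfrac12|\mu_L|^2\,dP_L\Big].
\tag{4.3}
$$

Write $x(1-x)^2=h_y(x)\,x^2/(x^2+y^2)$, with $h_y=(x+y^2/x)(1-x)^2$. Replace the coefficient of the integrand of Eq. (4.2) by its supremum. By positivity, for any energy window $W\subset(0,1)$, any form factors and any $y\ge0$,

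$$
\Gamma(W)\le\frac{m^3}{2\pi}\Big[\kappa_T(y)\sup_W h_y|\mu_T|^2+\tfrac12\kappa_L(y)\sup_W h_y|\mu_L|^2\Big].
\tag{4.4}
$$

In the dipole case the prefactor is $|\mu|^2m^3/2\pi=8\Gamma_0$. The maximum of $x(1-x)^2$ on $[0,1]$ is $4/27$, at $x=1/3$. Taking $y=0$ gives our main result,

$$
\boxed{\;\Gamma\le\frac{16}{27}\big[2\kappa_T(0)+\kappa_L(0)\big]\,\Gamma_0\;}
\tag{4.5}
$$

A non-magnetic medium with positive static permittivity has $\kappa_T(0)=1$ and $\kappa_L(0)\le1$, so

$$
\Gamma\le\frac{16}{9}\,\Gamma_0 .
\tag{4.6}
$$

Appendix C constructs media satisfying (i)–(iii) that approach $16/9$, and others with $\kappa_L(0)\to0$ that approach $32/27$. Neither coefficient in Eq. (4.5) can be lowered.

In real matter the slow motion of the ions can make $\varepsilon_L^{-1}(0,k)$ large and negative [17]. This weight sits at phonon energies, far below threshold, and is removed by taking $y>0$. For events above a threshold $mx_0$, Eq. (4.4) gives

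$$
\Gamma(x>x_0)\le\frac{16}{27}\Big(1+\frac{y^2}{x_0^2}\Big)\big[2\kappa_T(y)+\kappa_L(y)\big]\,\Gamma_0 .
\tag{4.7}
$$

Appendix B extends this to any DM velocity. The vacuum term changes only at order $v^2$, and no inverse power of $v$ appears.

Property (iii) neglects the logarithmic running of the electric charge. To include it, subtract Eq. (4.2) at a large value $y'$ from Eq. (4.2) at $y$. The subtracted relation requires only $f=o(z^2)$. Its kernel is still positive and changes on $(0,1)$ by a relative amount $O(y'^{-2})$. Thus $\kappa(y)$ is replaced by $\kappa(y)-\kappa(y')$. For $|q^2(iy')|\sim(100\ \text{MeV})^2$ this adds about $(\alpha/3\pi)\ln(|q^2|/m_e^2)<0.01$ to $\kappa_L$.

### 4.3 Strength of the Line at Half the Mass

More can be said under one further assumption. Define $\Sigma$ by

$$
f_T(z)=\frac{1}{1-2z+\Sigma(z)},
$$

so that $m^2\Sigma$ is the transverse self-energy in an isotropic target.

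**(iv) Plasma limit.** $\Sigma(z)$ tends to a real constant $\Sigma_\infty$ as $|z|\to\infty$.

In this subsection $\kappa_T$ means $\kappa_T(0)$. Since $f_T\sim-1/2z$, integrating $f_T$ around the upper half-plane gives $\int x\,dP_T=1/2$. Next consider

$$
F(z)=(1-2z)^2f_T-(1-2z)+\Sigma_\infty=\Sigma_\infty-\Sigma\,(1-2z)f_T .
$$

It satisfies (i)–(iii), and $\mathrm{Im}F=(1-2x)^2\,\mathrm{Im}f_T$ on the real axis. Equation (4.2) at $y=0$ then gives

$$
\int(1-2x)^2\,dP_T=F(0)=\Sigma_\infty+\kappa_T-1\equiv\Delta .
\tag{4.8}
$$

This also shows that the first moment converges absolutely.

In the dipole case $\Gamma_T/\Gamma_0=\int w\,dP_T$, where $w=8x(1-x)^2$ on $[0,1]$ and $w=0$ elsewhere. On the whole real line,

$$
w=2(1-x)-r(x)(1-2x)^2,\qquad
r=\begin{cases}2(1-x), & 0\le x\le1,\\[2pt] 2(1-x)/(1-2x)^2, & \text{otherwise.}\end{cases}
$$

The function $r$ lies between $-1/4$, reached at $x=3/2$, and $2$, reached at $x=0$. Using $\int2(1-x)\,dP_T=2\kappa_T-1$ and Eq. (4.8), we obtain

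$$
1-2\Sigma_\infty\;\le\;\frac{\Gamma_T}{\Gamma_0}\;\le\;1+\frac14\Sigma_\infty+\frac94(\kappa_T-1).
\tag{4.9}
$$

Since $w\le32/27$, Eq. (4.8) also confines this rate to the neighbourhood of $\omega=m/2$:

$$
\Gamma_T\big(|1-2x|\ge\delta\big)\le\frac{32}{27}\,\frac{\Delta}{\delta^2}\,\Gamma_0 .
\tag{4.10}
$$

The peak rate used in Refs. [7, 8] equals $\Gamma_0$ per DM particle in the detector. Equations (4.9) and (4.10) put error bounds on that pole approximation, and they remain valid when $m/2$ falls on an absorption edge or a resonance.

For electrons at rest, the forward Compton amplitude gives

$$
m^2\Sigma=\omega_p^2\,\frac{4m_e^2\omega^2}{4m_e^2\omega^2-q^4}.
$$

For $m<m_e$ this satisfies (iv), with $\kappa_T=1$ and $\Delta=\Sigma_\infty=\omega_p^2/[m^2(1-m^2/m_e^2)]$. For real atoms (iv) neglects the high-momentum tails of the inner shells, so values of $\Delta$ obtained in this way are estimates. The bounds of Sec. 4.2 do not use (iv).

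## 5 Comparison with Xenon Experiments and X-ray Bounds

We take $\rho_{\rm DM}=0.4\ \text{GeV cm}^{-3}$ and a liquid xenon density of $2.9\ \text{g cm}^{-3}$, for which $\omega_p\simeq31.5$ eV. One tonne then contains $1.38\times10^{11}(\text{keV}/m)$ DM particles.

Choose a threshold $mx_0=1$ keV and $my=100$ eV. The two material coefficients can be estimated as follows.

- The self-energy is of order $\omega_p^2\ll m^2$, so $\kappa_T(y)\simeq1$.
- At real wave number, the $f$-sum rule bounds $1-\varepsilon_L^{-1}$ at this imaginary frequency by $\omega_p^2/(my)^2\simeq0.1$. We adopt this value as a generous estimate of $\kappa_L(y)$. At $m=90.6$ keV, free electrons and free nuclei each contribute only about $2\times10^{-5}$.

With $t_U=4.4\times10^{17}$ s, Eq. (4.7) bounds the event rate above 1 keV by

$$
R\le\frac{12.5}{\text{tonne}\cdot\text{yr}}\;\frac{\text{keV}}{m}\;(\Gamma_0t_U)\;\frac{2\kappa_T+\kappa_L}{2.1}.
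\tag{5.1}
$$

**The XENON1T fit.** The points (2.3) give $R\le0.014$ per tonne-year, summed over all recoil energies above threshold. The excess corresponds to about 80 per tonne-year. Closing this gap would require $2\kappa_T+\kappa_L>10^4$, so the conclusion does not depend on the accuracy of the two estimates.

Changing the parameters does not help. A deposit above 1 keV requires $m>1$ keV, and DM stability requires $\Gamma_0t_U\lesssim1$. Equation (5.1) then stays below one sixth of the excess at every mass. The photon channel of Ref. [2] therefore could not have produced the excess, independently of XENONnT and of X-ray observations.

**The spectrum.** At $m=90.6$ keV, the free-electron values are $\Delta\simeq1.3\times10^{-7}$ and $\Gamma_L/\Gamma_0\simeq3\times10^{-6}$. Almost the whole signal is then a line at 45.3 keV, which is absent from the spectra of Refs. [2, 6].

The lower bound in Eq. (4.9) turns this line into a limit. XENONnT measured $15.8\pm1.3$ events per tonne-year per keV between 1 and 30 keV [3]. Even without background subtraction, a line at 25 keV must have $R<10^3$ per tonne-year. For $m=50$ keV this gives $\Gamma_0\lesssim1.2\times10^{-14}\ \text{s}^{-1}$. In the normalization of Eq. (7) of Ref. [6], this is $\mathcal G_R\lesssim2\times10^{-3}$, compared with the limit of order one found there. It remains weaker than the lifetime constraint.

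**Future detectors.** INTEGRAL/SPI requires $\Gamma_0^{-1}\gtrsim10^{20}$ yr for $40\ \text{keV}<m<14$ MeV [18], which already excludes the points (2.3). Together with Eq. (4.6), it allows at most about 0.2 conversions per cubic kilometre per year in any non-magnetic target with $\kappa_L\le1$.

## 6 Conclusions and Discussion

We have replaced model calculations of the photon-mediated recoil rate by a bound valid for every target that satisfies (i)–(iii). A material can move spectral weight along the kinematic line, but the total weight is fixed by its static response. In the dipole case the enhancement over vacuum decay is at most $16/9$ for non-magnetic media with positive static permittivity, and this constant is optimal. For xenon, the ceiling lies more than three orders of magnitude below the rate required by the fit of Ref. [2].

The light daughter is essential. For a transition between two heavy states, the emitted frequency is almost independent of the wave number, so a narrow resonance can give a large Purcell enhancement. A massless daughter makes the rate an integral over frequency, which the sum rule controls.

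Our results concern the bulk rate through the vertex (2.1). They do not cover photons entering from outside the detector, or the tree-level $W$ and $Z$ exchange that Ref. [2] already found insufficient. For $a\ne0$ the applicable bound is Eq. (4.4). It is not proportional to $\Gamma_0$, which is consistent with the large plasma enhancement found in Ref. [10]. The inequalities follow from the stated assumptions, while the xenon values of $\kappa_T$, $\kappa_L$ and $\Delta$ are estimates.

## Appendix A: Kinematics and Amplitudes

Take $\mathbf n=\hat{\mathbf z}$ and neutrino energy $k=m-\omega$. In the Weyl basis, Eq. (2.1) becomes

$$
\mathcal L=-\mu\,\nu_L^\dagger\,\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}\,N_R
+a\,\nu_L^\dagger(J^0+\boldsymbol\sigma\cdot\mathbf J)N_L+\text{h.c.},
$$

where $\boldsymbol{\mathcal F}=\mathbf B-i\mathbf E$ and $J^\alpha=\partial_\beta F^{\beta\alpha}$. The spinors are $N_{L,R}=\sqrt m\,\chi$ and $\nu_L=\sqrt{2k}\,\xi$, with $\xi=(0,1)^T$.

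The amplitude selects the Fourier component of the field proportional to $e^{i\omega t+ik\,\mathbf n\cdot\mathbf r}$. With $A_+=(A_x+iA_y)/\sqrt2$, and using $\omega+k=m$,

$$
\mathcal F_x+i\mathcal F_y=-\sqrt2\,mA_+,\qquad \mathcal F_z=-iE_z,
$$

$$
J_x+iJ_y=-\sqrt2\,q^2A_+,\qquad J^0-J_z=imE_z .
$$

The first line shows that $f_T$ and $f_L$ are correlators of field strengths on the line (3.1), as used in (ii).

Since $\xi^\dagger\boldsymbol\sigma\cdot\mathbf V=(V_x+iV_y,\,-V_z)$ for any vector $\mathbf V$, the two spin states of $N$ have the amplitudes

$$
\mathcal M_\uparrow=\sqrt{2km}\;\sqrt2\,m\,\mu_TA_+,\qquad
\mathcal M_\downarrow=-i\sqrt{2km}\;\mu_LE_z .
$$

They do not interfere for unpolarized DM, even in an anisotropic target.

By the spectral representation, the sum over final states with the energy-conserving factor $2\pi\delta$ replaces $m^2|A_+|^2$ by $2\,\mathrm{Im}f_T$ and $|E_z|^2$ by $2\,\mathrm{Im}f_L$. Hence

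$$
\Gamma=\frac1{2m}\,\frac12\int\frac{d^3k}{(2\pi)^3\,2k}\;4km\Big[2|\mu_T|^2\,\mathrm{Im}f_T+|\mu_L|^2\,\mathrm{Im}f_L\Big],
$$

which is Eq. (3.3).

## Appendix B: Moving Sterile Neutrino

Consider the dipole case, with DM energy $E=\gamma m$, momentum $\mathbf p$ and speed $v$. Write the neutrino energy as $E(1-x)$. Then

$$
q(x)=\big(Ex,\;\mathbf p-E(1-x)\mathbf n\big),
$$

which is again a line with light-like direction.

Let $\Phi(z)$ be the retarded correlator of $\xi^\dagger\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}N_R$ on this line, summed over the spin of $N$. The spinors $\xi$ and $N_R$ do not depend on $x$, so $\Phi$ has properties (i) and (ii). We take (iii) in the form $\Phi-\Phi_{\rm vac}\to0$. The phase-space integral of Appendix A becomes

$$
\Gamma=\frac{4\Gamma_0E^2}{m^3}\Big\langle\int_0^1x(1-x)^2\,dP\Big\rangle_{\mathbf n},\qquad dP=\frac{\mathrm{Im}\,\Phi}{\pi x}\,dx .
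\tag{B.1}
$$

The part of $\xi^\dagger\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}$ that is linear in $z$ is proportional to $A^0-\mathbf n\cdot\mathbf A$. Its vacuum contraction with itself vanishes, because $(1,\mathbf n)$ is null. The numerator of $\Phi_{\rm vac}$ is therefore at most linear in $z$, and its denominator $q^2$ is linear. After subtracting a real constant,

$$
\Phi_{\rm vac}=\frac{c}{1-u-z},\qquad u=\frac{m^2}{2E(E-\mathbf p\cdot\mathbf n)},\qquad c>0.
$$

Equation (4.2) now gives

$$
\int\frac{x^2\,dP}{x^2+y^2}\le\frac{c}{1-u}+\mathrm{Re}\,(\Phi-\Phi_{\rm vac})(iy).
\tag{B.2}
$$

The first term is the total weight of $P$ in vacuum. By Eq. (B.1), it is fixed by the vacuum decay rate in the direction $\mathbf n$, divided by $u^2(1-u)$.

In vacuum the total rate is $\Gamma_0/\gamma$, and $u$ is uniformly distributed between $(1-v)/2$ and $(1+v)/2$. The required average is

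$$
\frac1v\int_{(1-v)/2}^{(1+v)/2}\frac{du}{u^2(1-u)}=4\gamma^2+\frac{4\,\mathrm{artanh}\,v}{v}.
$$

Using $x(1-x)^2\le4/27$ as before, we find

$$
\Gamma(x>x_0)\le\frac{16}{27}\Big(1+\frac{y^2}{x_0^2}\Big)\Big[\gamma+\frac{\mathrm{artanh}\,v}{\gamma v}+\gamma^3\eta\Big]\Gamma_0 ,
\tag{B.3}
$$

where $\eta=\langle\mathrm{Re}\,(\Phi-\Phi_{\rm vac})(iy)\rangle_{\mathbf n}/E$ is the change in the response caused by the medium.

At $v=y=0$ one has $\eta=2(\kappa_T-1)+\kappa_L$, and Eq. (4.5) is recovered. The first two terms in the bracket equal $2+v^2/3+O(v^4)$. Since Eq. (B.3) holds for each velocity, it can be averaged over any halo distribution.

## Appendix C: A Medium That Saturates the Ceiling

Set $m=1$. Couple real matter fields $Q$ to the Maxwell field through

$$
\mathcal L_Q=\tfrac12\dot Q^2-\tfrac12(HQ)^2+g\,\mathbf Q\cdot\mathbf E ,
$$

where $H$ is a symmetric first-order differential operator and $\mathbf Q$ is the vector part of $Q$. The susceptibility is $g^2(H^2-\omega^2)^{-1}$, restricted to the vector part. We use three such fields:

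- two vector fields with $H=M\pm\mathrm{curl}$, each with coupling $g$;
- a scalar–vector pair with $H(s,\mathbf w)=(M's+\nabla\cdot\mathbf w,\;M'\mathbf w-\nabla s)$ and coupling $\sqrt2\,g'$.

The conserved energy density is $\frac12[\mathbf E^2+\mathbf B^2+\sum\dot Q^2+\sum(HQ)^2]\ge0$, so the medium is passive. In the variables $(\mathbf E,\mathbf B,\dot Q,HQ)$ the equations of motion are symmetric hyperbolic, with characteristic speeds $0$ and $\pm1$, so it is causal.

Diagonalizing $H$ gives

$$
\varepsilon_T=1+g^2U(M)+g'^2U_0(M'),\qquad
\varepsilon_L=1+g^2U_0(M)+g'^2U(M'),
$$

$$
U(M)=\frac1{(M-k)^2-\omega^2}+\frac1{(M+k)^2-\omega^2},\qquad U_0(M)=\frac{2}{M^2-\omega^2}.
$$

On the line $\omega=z$, $k=1-z$,

$$
U(M)=\frac{1}{(M-1)(M-1+2z)}+\frac{1}{(M+1)(M+1-2z)} .
$$

Choose

$$
M=1+b,\qquad g^2=2b,\qquad M'=1-b,\qquad g'^2=\tfrac23b,\qquad 0<b\ll1 .
$$

At large $z$ we have $\varepsilon_L\to1$ and $1/f_T\sim-[2+2/(2+b)]z$, so (iii) holds. At $z=0$ both permittivities are finite and larger than one. Hence $\kappa_T(0)=1$ and $\kappa_L(0)<1$.

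As $b\to0$, uniformly on a small circle around $z=1/3$,

$$
\varepsilon_T\to1+\frac1z,\qquad \varepsilon_L\to1-\frac1{3z},\qquad f_T\to\frac1{1-3z},\qquad f_L\to\frac1{1-3z}.
$$

Each $f$ is rational, so it has one pole inside this circle. The pole is real because the medium is lossless. Its position tends to $1/3$ and its residue to $-1/3$. Both $P_T$ and $P_L$ therefore contain a point mass that tends to one, located at $x\to1/3$.

Equation (4.3) and the upper bound (4.6) then give

$$
\frac{\Gamma}{\Gamma_0}\;\longrightarrow\;8\cdot\frac4{27}\cdot\frac32=\frac{16}{9}.
$$

Setting $g'=0$ instead gives $\kappa_L(0)\to0$ and $\Gamma/\Gamma_0\to32/27$. This proves that the constants in Eq. (4.5) are optimal among media satisfying (i)–(iii). We do not suggest that such a material can be fabricated.
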